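\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym, amsfonts}
\title{The order and index of $g({\rm mod~}p)$ in residue classes:\\ short intervals and least primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\ord}{{\rm ord}}
\newcommand{\md}[1]{({\rm mod~}#1)}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 11A07, 11N05, 11N13, 11R45}}

\begin{abstract}
\noindent Let $g\not\in\{-1,0,1\}$ be rational and let $a$ and $d$ be coprime. Under the
Generalized Riemann Hypothesis (GRH) it is shown that, for all large $x$, a positive proportion
of the primes $p$ in $(x,x+x^{0.99}]$ are such that the order of $g\md{p}$ is congruent to
$a\md{d}$. For arbitrary $a$ the same holds with an exponent below $1$ that depends only on
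$(a,d)$. In particular, every residue class contains the order for a set of primes of positive
density. Analogous results are obtained for the index and for primitive roots, together with
bounds of Linnik type for the least prime.
\end{abstract}

\section{Introduction}
Fix a rational number $g\not\in\{-1,0,1\}$. The letters $p$, $q$ and $\ell$ denote primes. If
$\nu_p(g)=0$, we write $\ord_g(p)$ for the order of $g\md{p}$ and $r_g(p)=(p-1)/\ord_g(p)$ for
its index. Let $N_g(a,d)$ and $R_g(a,d)$ be the sets of primes for which the order, respectively
the index, lies in the class $a\md{d}$, and let $P_g$ be the set of primes having $g$ as a
primitive root. For a set $S$ of primes, $S(x,y)$ is the number of its elements in $(x,x+y]$.

Under GRH, by which we mean the Riemann Hypothesis for Dedekind zeta functions, these sets have
natural densities. For $P_g$ this is Hooley's theorem \cite{H}. The existence of the density
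$\rho_g(a,d)$ of $R_g(a,d)$ is due to Pappalardi \cite{P}. That of the density $\delta_g(a,d)$
of $N_g(a,d)$ is due to Moree \cite{MI,MII} (see also Chinen and Murata \cite{CM} for $d=4$), who
studied the values of both densities in \cite{MIII}. Proofs of GRH have recently been announced
by OpenAI and by Liu (see \cite{Liu}). We do not rely on them, and mark the results that need the
hypothesis.

Even under GRH, these theorems say little about where the primes lie. Hooley's error term
$O(x\log\log x/\log^2x)$ exceeds the total number of primes in $(x,x+x/\log x]$, whereas a set
defined by a single Chebotarev condition can be counted in intervals of length
$x^{1/2+\varepsilon}$. Our main result is a theorem of Hoheisel type for $N_g(a,d)$.

\begin{Thm}\label{main} {\rm (GRH)}.
Let $a$ and $d\ge1$ be integers. Put $\alpha=(a,d)$ and $\theta=1-\varphi(\alpha)/(100\alpha)$.
Then, for $x\ge x_0(g,d)$ and $x^{\theta}\le y\le x$,
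$$N_g(a,d)(x,y)\gg_{g,d}\frac{y}{\log x}.$$
In particular, the exponent $\theta=99/100$ serves for every $g$, every $d$ and every $a$ coprime
to $d$.
\end{Thm}

\begin{Cor}\label{pos} {\rm (GRH)}. We have $\delta_g(a,d)>0$ for all $g$, $a$ and $d$.
\end{Cor}
Perucca and Sgobba \cite{PS} proved positivity, in arbitrary number fields, under additional
assumptions. We know of no earlier statement covering all classes. The density $\rho_g(a,d)$ can
vanish, and Moree, Perucca and Sgobba \cite{MPS} gave a criterion for this. For the index we
prove the following.

\begin{Thm}\label{index} {\rm (GRH)}. Let $x$ be sufficiently large.\\
{\rm 1)} If $g$ is not a square, then $P_g(x,y)\gg_g y/\log x$ for $x^{14/15}\le y\le x$.\\
{\rm 2)} Let $(a,d)=1$, and suppose that $g$ is not a square or that $d$ is odd. Then
$R_g(a,d)(x,y)\gg_{g,d}y/\log x$ for $x^{35/36}\le y\le x$.
\end{Thm}
If $g$ is a square, then $r_g(p)$ is even for all odd $p$, so the conditions on $g$ are
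necessary. All our exponents come from the function
$$\kappa(\tau)=\frac{2}{1-\tau}\log\frac{1+\tau}{(1-2\tau)(1-3\tau)}=12\tau+O(\tau^2),$$
which also measures how far a short interval can deviate from the global density.

\begin{Thm}\label{asym} {\rm (GRH)}.
Fix $0\le\tau\le1/10$. Uniformly for $x^{1-\tau}\le y\le x$ we have, as $x$ tends to infinity,
$$\Big|N_g(a,d)(x,y)\frac{\log x}{y}-\delta_g(a,d)\Big|\le\kappa(\tau)+o(1),$$
and likewise for $R_g(a,d)$ and $\rho_g(a,d)$. In particular,
$N_g(a,d)(x,y)\sim\delta_g(a,d)y/\log x$ whenever $y\le x$ and $\log y\sim\log x$.
\end{Thm}

In the last result the modulus varies. Zoeteman \cite{Z} proved a theorem of Siegel--Walfisz
type for $P_g$; here we obtain bounds of Linnik type.

\begin{Thm}\label{linnik} {\rm (GRH)}. Suppose that $g$ is not a square.\\
{\rm 1)} If $g>0$ and $d$ is prime, then for every $a$ the least element of $N_g(a,d)$ is
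$O_g(d^{15})$.\\
{\rm 2)} Suppose that the class $b\md{k}$ contains infinitely many elements of $P_g$, and let $f$
be the odd part of $(b-1,k)$. Then the least of them is $O_g(k^{21f/\varphi(f)})$.
\end{Thm}

The analytic input is Hooley's division of the prime divisors $q$ of the index into three ranges.
As in the work of Fan and Pollack \cite{FP} on uniformity in $g$, the middle range, where one only
uses that $q|p-1$, has to be widened by a power of $x$. This costs a proportion $\kappa(\tau)$ of
the primes. We also borrow from \cite{FP} the restriction to progressions in which $p-1$ has no
small odd prime divisor, an idea going back to Gupta and Murty \cite{GM}. Theorems \ref{asym} and
\ref{linnik} and part 1 of Theorem \ref{index} follow fairly directly in this way.

More is needed to obtain exponents independent of $g$ and $d$. If $p\nmid d$ lies in $N_g(a,d)$
and has index $t$, then $(1+ta,d)=1$. By a suitable choice of coprime $a$ and $d$ all $t$ up to any
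given bound can be excluded. Then $N_g(a,d)$ is defined by rare, non-abelian splitting conditions.
The Brun--Titchmarsh inequality does not see these, so the whole set might lie among the primes
lost in the middle range. The new point is to make such conditions likely by imposing congruences.
We take a finite set $T$ of primes in one class modulo $d$, with $\sum_{\ell\in T}1/\ell$ close to
$1$, and require that $p\equiv1\md{\ell}$ for all $\ell\in T$. Within this progression exactly one
$\ell\in T$ divides the index with probability close to $1/e$, while the relative loss remains
$\kappa(\tau)$. (The class of the index is also adjusted by an auxiliary factor in \cite{MPS},
where its probability plays no role.)

These results go around the difficulty at $q\approx\sqrt{x}$ and do not remove it. We do not
improve Hooley's error term, we obtain no asymptotic formula for $y=x^{\theta}$ with $\theta<1$
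fixed, and our exponents are far from $1/2$.

\section{Preliminaries on Kummer extensions}
Write $g=\pm g_0^h$ with $h\ge1$ and $g_0>0$ not a perfect power. Let $D$ be the discriminant of
$\mathbb Q(\sqrt{g_0})$ and $\chi$ the associated Dirichlet character modulo $D$. Put
$i(p)=r_{g_0}(p)$. Then
\begin{equation}\label{compare}
r_g(p)\,|\,2h\,i(p),\qquad \nu_q(r_g(p))=\nu_q(i(p))~~{\rm if~}q\nmid 2h.
\end{equation}
The $d$-part of $n$ is the largest divisor of $n$ composed of primes dividing $d$, and
$n|d^{\infty}$ means that it equals $n$. Throughout, $x$ is large in terms of $g$, $0<y\le x$, and
$$Y=\int_x^{x+y}\frac{du}{\log u}=\frac{y}{\log x}\Big(1+O\Big(\frac1{\log x}\Big)\Big).$$
We use the following form of the theorem of Lagarias and Odlyzko.

\begin{Lem}\label{cheb} {\rm (GRH) \cite[Th\'eor\`eme 4 and Proposition 6]{S}}.
Let $L:\mathbb Q$ be Galois of degree $n$, let $M$ be the product of the ramified primes, and let
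$C$ be a union of conjugacy classes of the Galois group. The number of primes in $(x,x+y]$ with
Frobenius in $C$ is $|C|Y/n+O(|C|\sqrt{x}\log(nMx))$.
\end{Lem}

\begin{Lem}\label{power} {\rm (GRH)}.
Let $k\le x^2$, $(b,k)=1$ and $r|(b-1,k)$. If $r$ is even, assume that $D|k$. Put $F(r)=1/r$ for
odd $r$ and $F(r)=(1+\chi(b))/r$ for even $r$. The number of primes $p\equiv b\md{k}$ in $(x,x+y]$
with $r|i(p)$ equals
$$F(r)\frac{Y}{\varphi(k)}+O_g(\sqrt{x}\log x).$$
\end{Lem}
{\it Proof}. Let $L=\mathbb Q(\zeta_k,g_0^{1/r})$. Under our assumptions
$[L:\mathbb Q(\zeta_k)]=r/(r,2)$, by \cite[Proposition 4.1]{Wa} or \cite[Lemma 3]{MIII}. Since
$p\equiv1\md{r}$, we have $r|i(p)$ iff $p$ splits completely in $\mathbb Q(\zeta_r,g_0^{1/r})$. So
we are counting the primes whose Frobenius sends $\zeta_k$ to $\zeta_k^b$ and is trivial on this
normal subfield. At most one automorphism of $L$ has these properties.

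The $r/(r,2)$ automorphisms sending $\zeta_k$ to $\zeta_k^b$ multiply $g_0^{1/r}$ by distinct
$r$th roots of unity $\xi$. If $r$ is odd, all of these occur. If $r$ is even, then
$\sqrt{g_0}\in\mathbb Q(\zeta_k)$ is multiplied by $\chi(b)$, so precisely the solutions of
$\xi^{r/2}=\chi(b)$ occur. Hence $\xi=1$ occurs iff $F(r)\ne0$, and in that case
$1/[L:\mathbb Q]=F(r)/\varphi(k)$. The degree of $L$ is at most $k^2$, and a ramified prime
divides $k$ or the numerator or denominator of $g_0$. Now apply Lemma \ref{cheb}. \qed

\begin{Lem}\label{indep} {\rm (GRH)}.
Let $k\le x^2$, $(b,k)=1$ and $t\,|\,s\,|\,(b-1,k)$. If $s$ is even, assume that $D|k$. The number
of primes $p\equiv b\md{k}$ in $(x,x+y]$ with $(i(p),s)=t$ equals
$$W(t)\frac{Y}{\varphi(k)}+O_g(2^{\omega(s)}\sqrt{x}\log x),\qquad W(t)=\prod_{\ell|s}W_{\ell},$$
where, with $j=\nu_{\ell}(t)$, we have $W_{\ell}=F(\ell^j)-F(\ell^{j+1})$ if $j<\nu_{\ell}(s)$ and
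$W_{\ell}=F(\ell^j)$ otherwise.
\end{Lem}
{\it Proof}. M\"obius inversion and Lemma \ref{power} give the formula with
$W(t)=\sum_{n|s/t}\mu(n)F(nt)$. This sum factorizes as stated, since $F$ is multiplicative. \qed\\

\noindent We will need the following values, in which $n\ge1$.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
 & $\ell$ & $\chi(b)$ & $\nu_{\ell}(s)$ & $\nu_{\ell}(s/t)$ & $W_{\ell}$\\ \hline
(i) & odd & any & $n$ & $n$ & $1-1/\ell$\\
(ii) & odd & any & $1$ & $0$ & $1/\ell$\\
(iii) & $2$ & $-1$ & $n$ & $n$ & $1$\\
(iv) & $2$ & $1$ & $n+1$ & $n$ & $1/2$\\
(v) & $2$ & $1$ & $1$ & $0$ & $1$\\
(vi) & $2$ & $1$ & $2$ & $0$ & $1/2$
\end{tabular}
\end{center}

\section{The large prime divisors of the index}
The Taylor coefficients of $\kappa(\tau)/\tau$ are positive, so this quotient increases on
$(0,1/3)$. One computes that
\begin{equation}\label{values}
\begin{array}{ll}
\kappa(1/100)<0.1225<1/(3e),\quad & \kappa(1/36)<0.353<1/e,\\
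\kappa(1/21)<0.632, & \kappa(1/15)<0.924.
\end{array}
\end{equation}
What matters in the next result is that the proportion of primes lost does not depend on $k$.

\begin{Prop}\label{large} {\rm (GRH)}.
Let $0\le\tau\le1/10$, $y/k\ge x^{1-\tau}$ and $(b,k)=1$, and let $w\ge2$ be an integer. The number
of primes $p\equiv b\md{k}$ in $(x,x+y]$ for which $i(p)$ has a prime divisor $q>w$ with $q\nmid k$
is at most
$$\Big(\kappa(\tau)+\frac1w+O_g\Big(\frac{\log\log x}{\log x}\Big)\Big)\frac{y}{\varphi(k)\log x}.$$
\end{Prop}
{\it Proof}. Put $X=y/(\varphi(k)\log x)$, so that $X\ge x^{1-\tau}/\log x$, and put
$$z_1=x^{1/2-\tau}\log^{-3}x,\qquad z_2=x^{(1+\tau)/2}\log x.$$
If $q\nmid k$ and $q|i(p)$, then $p$ lies in the class modulo $kq$ determined by $p\equiv b\md{k}$
and $p\equiv1\md{q}$.

Let $w<q\le z_1$. We apply Lemma \ref{power} to this class, with $r=q$. Summation over $q$ gives
at most
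$$\frac{Y}{\varphi(k)}\sum_{q>w}\frac1{q(q-1)}+O_g(z_1\sqrt{x}\log x)
\le\frac{X}{w}+O_g\Big(\frac{X}{\log x}\Big).$$

Let $z_1<q\le z_2$. By the Brun--Titchmarsh inequality \cite[Theorem 2]{MV}, an interval of length
$y>n$ contains at most $2y/(\varphi(n)\log(y/n))$ primes in a reduced class modulo $n$. Taking
$n=kq$, we find that these $q$ contribute at most
$$2X\sum_{z_1<q\le z_2}\frac{1}{(q-1)(1-\tau-\log q/\log x)}.$$
By Mertens' theorem and partial summation this equals
$$X\Big(\int_{1/2-\tau}^{(1+\tau)/2}\frac{2\,du}{u(1-\tau-u)}
+O\Big(\frac{\log\log x}{\log x}\Big)\Big),$$
and the integral is $\kappa(\tau)$.

Finally, if $q>z_2$, then $\ord_{g_0}(p)\le M:=2x/z_2$. With $g_0=v_1/v_2$ in lowest terms, $p$
divides the non-zero integer $\prod_{n\le M}(v_1^n-v_2^n)$. This integer has
$O_g(M^2)=O_g(X/\log x)$ prime divisors. \qed\\

\noindent {\tt Remark}. If $k$ and $\tau<1/10$ are fixed and we only know that $y\ge x^{1-\tau}$,
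we apply the proposition with $\tau+\log k/\log x$ in place of $\tau$. The factor in brackets is
then $\kappa(\tau)+1/w+o(1)$.

\section{Proof of Theorem \ref{main}}
The $d$-part of the order is prescribed first (Lemmas \ref{tog0} and \ref{dpart}). The remaining
factor is then moved into the required class (Lemma \ref{poisson}).

\begin{Lem}\label{tog0}
Suppose that $2h|d$ and $\alpha|d$. There is an integer $m|(2\alpha)^{\infty}$ with the following
property: if $p$ is odd and $\ord_{g_0}(p)=mn$ with $(n,d)=1$, then $\ord_g(p)=\alpha n$.
\end{Lem}
{\it Proof}. Passing from $g_0$ to $g_0^h$ replaces the $\ell$-adic valuation $v$ of the order by
$\max(0,v-\nu_{\ell}(h))$. Multiplication by $-1$ interchanges the $2$-adic valuations $0$ and $1$,
and changes nothing else. Put $j_{\ell}=\nu_{\ell}(\alpha)$, except that $j_2=1-\nu_2(\alpha)$ if
$g<0$ and $\nu_2(\alpha)\le1$. Then $m=\prod_{j_{\ell}\ge1}\ell^{j_{\ell}+\nu_{\ell}(h)}$ has the
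required property. \qed

\begin{Lem}\label{dpart}
Suppose that $6D|d$ and $m|d^{\infty}$. There are integers $s_1$ and $b_1=1+s_1u$, with
$m\,|\,s_1\,|\,d^{\infty}$ and $(b_1u,d)=1$, such that for $(b,k,s)=(b_1,ds_1,s_1)$ we have
$$W(s_1/m)\ge\frac13\prod_{\ell|m,~\ell>2}\Big(1-\frac1{\ell}\Big).$$
\end{Lem}
{\it Proof}. For each $\ell|d$ we will choose an integer $\beta_{\ell}>1$ not divisible by $\ell$.
We then put $s_1=\prod_{\ell|d}\ell^{\nu_{\ell}(\beta_{\ell}-1)}$ and take $b_1\equiv\beta_{\ell}$
modulo the $\ell$-part of $ds_1$. This ensures that $b_1=1+s_1u$ with $(b_1u,d)=1$. Moreover,
$$\chi(b_1)=\psi(\beta_2)\prod_{\ell|D,~\ell>2}\Big(\frac{\beta_{\ell}}{\ell}\Big),$$
where $\psi$ is a real character whose modulus, the $2$-part of $D$, divides $8$.

For odd $\ell|m$ take $\beta_{\ell}=1+\ell^{\nu_{\ell}(m)}$, so that $W_{\ell}=1-1/\ell$ by (i). For
$\ell\ge5$ with $\ell\nmid m$ take $\beta_{\ell}=4$, so that $\ell\nmid s_1$. All these $\beta_{\ell}$
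are quadratic residues modulo $\ell$. It remains to choose $\beta_2$, and also $\beta_3$ if
$3\nmid m$, so that the corresponding factors have product at least $1/3$. Put $n=\nu_2(m)$.

Suppose first that $3\nmid m$ and $3|D$. The choice $\beta_3=2$ gives $3\nmid s_1$, and the choice
$\beta_3=4$ gives $W_3=1/3$ by (ii). They lead to opposite values of $\chi(b_1)$, which is therefore
at our disposal. If $n\ge1$, take $\beta_2=1+2^n$ and $\chi(b_1)=-1$. If $n=0$, take $\beta_2=3$ and
$\chi(b_1)=1$. Then $W_2=1$ by (iii), respectively (v).

Otherwise $3|m$ or $3\nmid D$. If $3\nmid m$, take $\beta_3=2$. Now $\chi(b_1)=\psi(\beta_2)$, and it
suffices to achieve $W_2\ge1/2$.

Let $n\ge1$. If $\psi(\beta)=-1$ for some $\beta>1$ with $\nu_2(\beta-1)=n$, take $\beta_2=\beta$ and
use (iii). If not, then $\psi$ equals $1$ both at $1+2^n$ and at $(1+2^n)(1+2^{n+1})$. So we can
take $\beta_2=1+2^{n+1}$ and use (iv).

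Let $n=0$. If $\psi(3)=1$ or $\psi(7)=1$, take $\beta_2=3$, respectively $\beta_2=7$, and use (v).
If not, then $\psi(5)=\psi(21)=1$, so we can take $\beta_2=5$ and use (vi). \qed

\begin{Lem}\label{poisson}
Let $(c,d)=1$, let $w\ge2$ and let $k_1$ be a multiple of $w!$. There is a finite set $T$ of primes
$\ell\equiv c\md{d}$, none of which divides $k_1$, such that
$$\Pi(T):=\sum_{\ell\in T}\frac1{\ell}\prod_{q\in T,~q\ne\ell}\Big(1-\frac1q\Big)
\ge\frac1e\Big(1-\frac1w\Big).$$
\end{Lem}
{\it Proof}. The sum of $1/(\ell-1)$ over the eligible primes diverges by Dirichlet's theorem, and
each term is at most $1/w$. So we can choose $T$ such that $\sigma=\sum_{\ell\in T}1/(\ell-1)$ lies
in $[1,1+1/w]$. Then
$$\Pi(T)=\sigma\prod_{\ell\in T}\Big(1+\frac1{\ell-1}\Big)^{-1}\ge\sigma e^{-\sigma}\ge e^{-1-1/w},$$
and the result follows. \qed\\

\noindent {\it Proof of Theorem} \ref{main}. Put $\tau=1-\theta$ and
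$\gamma=\varphi(\alpha)/(3e\alpha)$. By (\ref{values}) we have
$\kappa(\tau)\le100\tau\kappa(1/100)<\gamma$. Fix an integer $w\ge2$ with
\begin{equation}\label{margin}
\kappa(\tau)+3/w\le\gamma.
\end{equation}
Let $d'=6hDw!\,d$. As $(a/\alpha,d/\alpha)=1$, there is an integer $c\equiv a/\alpha\md{d/\alpha}$
coprime to $d'$. Then $N_g(\alpha c,d')\subseteq N_g(a,d)$ and $(\alpha c,d')=\alpha$. We may thus
assume that $6hDw!$ divides $d$ and that $a=\alpha c$ with $(c,d)=1$.

Take $m$ from Lemma \ref{tog0} and then $s_1$, $b_1$ and $u$ from Lemma \ref{dpart}. Put $k_1=ds_1$.
By Lemma \ref{poisson} there is a finite set $T$ of primes $\ell\nmid k_1$, all satisfying
$\ell c\equiv u\md{d}$, with $\Pi(T)\ge(1-1/w)/e$. Put
$$k=k_1\prod_{\ell\in T}\ell^2,\qquad s=s_1\prod_{\ell\in T}\ell,$$
and determine $b\md{k}$ by $b\equiv b_1\md{k_1}$ and $b\equiv1+\ell\md{\ell^2}$ for $\ell\in T$.
None of these choices depends on $x$ or $y$. If $p\equiv b\md{k}$, then the $k$-part of $p-1$ is
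$s$, and so the $k$-part of $i(p)$ is $(i(p),s)$.

Consider the primes $p\equiv b\md{k}$ in $(x,x+y]$ such that $(i(p),s)=\ell s_1/m$ for some
$\ell\in T$. We count them by Lemma \ref{indep}. The factors at the primes dividing $s_1$ are those
of Lemma \ref{dpart}. Their product is at least $\varphi(\alpha)/(3\alpha)$, because the odd prime
divisors of $m$ divide $\alpha$. By (i) and (ii), the factors at the primes of $T$ give $\Pi(T)$
after summation over $\ell$. The number of these primes is therefore at least
$$\Big(\gamma-\frac1w+o(1)\Big)\frac{y}{\varphi(k)\log x}.$$
Discard those for which $i(p)$ has a prime divisor $q\nmid k$. Any such $q$ exceeds $w$. By
Proposition \ref{large}, the remark following it and (\ref{margin}), at least
$(1/w+o(1))y/(\varphi(k)\log x)$ primes remain.

For each remaining prime we have $i(p)=\ell s_1/m$ with $\ell\in T$, and hence
$$\ord_{g_0}(p)=mn,\qquad n=\frac{p-1}{\ell s_1}.$$
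From $p\equiv1+s_1u\md{ds_1}$ we infer that $\ell n\equiv u\equiv\ell c\md{d}$. Thus
$n\equiv c\md{d}$, and in particular $(n,d)=1$. By Lemma \ref{tog0},
$\ord_g(p)=\alpha n\equiv a\md{d}$. \qed\\

\noindent Corollary \ref{pos} follows on taking $y=x$.

\section{The index and primitive roots}
If $g$ is not a square, let $\Delta$ be the discriminant of $\mathbb Q(\sqrt g)$ and $\chi_g$ the
associated character. Note that $\Delta|4D$.

\begin{Lem}\label{cell}
Let $k_1$ be a multiple of $8D$.\\
{\rm 1)} If $g$ is not a square, there is a reduced class $b_1\md{k_1}$ such that the $k_1$-part of
$r_g(p)$ equals $1$ for all $p\equiv b_1\md{k_1}$ with $\nu_p(g)=0$.\\
{\rm 2)} If $g>0$, the $k_1$-part of $r_g(p)$ equals $2$ for all $p\equiv-1\md{k_1}$ with
$\nu_p(g)=0$.
\end{Lem}
{\it Proof}. 1) It suffices to find a reduced class with $\chi_g(b_1)=-1$ and
$b_1\not\equiv1\md{\ell}$ for all odd $\ell|k_1$. Start with $b_1\equiv2\md{\ell}$ for all these
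$\ell$. If $\Delta$ is even, the sign of $\chi_g(b_1)$ can be fixed by the choice of $b_1\md{8}$. If
$\Delta$ has a prime divisor $\ell\ge5$, it can be fixed by changing $b_1\md{\ell}$ to $4$ or to a
non-residue. In the remaining case $\Delta=-3$, and the sign is already $-1$.\\
2) The $k_1$-part of $p-1$ is $2$. Since $D>0$ we have $\chi(p)=\chi(-1)=1$, so $g$ is a square
modulo $p$. \qed\\

\noindent {\it Proof of Theorem} \ref{index}.\\
1) Take $w=100$, $k_1=8Dh\,w!$ and $b_1$ as in part 1 of Lemma \ref{cell}. By (\ref{compare}), a
prime $p\equiv b_1\md{k_1}$ lies in $P_g$ unless $i(p)$ has a prime divisor $q\nmid k_1$. Since
$\kappa(1/15)+1/w<1$, the result follows from Lemma \ref{power} with $r=1$ and Proposition
\ref{large}.\\
2) Fix $w$ with $\kappa(1/36)+3/w\le1/e$ and put $k_1=8Dh\,w!$. By Lemma \ref{cell} there is a class
$b_1\md{k_1}$ on which the $k_1$-part of $r_g(p)$ has a constant value $t_1$ coprime to $d$: we take
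$t_1=1$ if $g$ is not a square and $t_1=2$ otherwise. Let $T$ be given by Lemma \ref{poisson}, with
$t_1\ell\equiv a\md{d}$ for $\ell\in T$. Put $s=\prod_{\ell\in T}\ell$ and $k=k_1s^2$, and let
$b\equiv b_1\md{k_1}$ and $b\equiv1+\ell\md{\ell^2}$ for $\ell\in T$.

By Lemma \ref{indep}, the number $(i(p),s)$ is prime for a proportion $\Pi(T)+o(1)$ of the primes
$p\equiv b\md{k}$ in $(x,x+y]$. By Proposition \ref{large}, a proportion at least $1/w+o(1)$ remains
when we also require that $i(p)|k^{\infty}$. For these primes (\ref{compare}) gives
$r_g(p)=t_1\ell$ with $\ell\in T$, and so $r_g(p)\equiv a\md{d}$. \qed

\section{Proof of Theorem \ref{asym}}
Let $0<\varepsilon<1$. Choose an integer $w\ge2/\varepsilon$, and then $j$ such that
$\sum_{\ell\le w}1/\varphi(\ell^j)\le\varepsilon/2$. Put $n=2h(w!)^j$. If $r_g(p)\nmid n$, then by
(\ref{compare}) either $i(p)$ has a prime divisor $q>w$, or $\ell^j|p-1$ for some $\ell\le w$. By
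Proposition \ref{large} with $k=1$ and Lemma \ref{power} with $r=1$, there are at most
$(\kappa(\tau)+\varepsilon+o(1))y/\log x$ such primes in $(x,x+y]$.

Let $N'$ be the set of primes with $(p-1)/(r_g(p),n)\equiv a\md{d}$. A prime with $r_g(p)|n$ lies in
$N'$ iff it lies in $N_g(a,d)$. Apart from finitely many primes, membership of $N'$ depends only on
the Frobenius class in $\mathbb Q(\zeta_{dn},g^{1/n})$. By Lemma \ref{cheb} we thus have
$N'(x,y)=(\delta'+o(1))y/\log x$ for a constant $\delta'$, and so
$$\Big|N_g(a,d)(x,y)\frac{\log x}{y}-\delta'\Big|\le\kappa(\tau)+\varepsilon+o(1).$$
The case $\tau=0$, $y=x$ shows that $|\delta_g(a,d)-\delta'|\le\varepsilon$. As $\varepsilon$ is
arbitrary, the stated inequality follows. For $R_g(a,d)$ one argues in the same way with the
condition $(r_g(p),n)\equiv a\md{d}$. The last assertion follows on letting $\tau$ tend to $0$ and
using Corollary \ref{pos}. \qed

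\section{Least primes}
{\it Proof of Theorem} \ref{linnik}.\\
1) Put $w=100$ and $k_1=8Dh\,w!$. By Corollary \ref{pos} we may assume that $d$ is large in terms of
$g$, and in particular that $d\nmid k_1$. Put $t=2$ if $a\equiv-1\md{d}$ and $t=1$ otherwise, so that
$d\nmid1+ta$. By Lemma \ref{cell} there is a class $b_1\md{k_1}$ on which the $k_1$-part of $r_g(p)$
equals $t$. Put $k=k_1d$, let $b\equiv b_1\md{k_1}$ and $b\equiv1+ta\md{d}$, and take $x=y=k^{15}$.

Consider the primes $p\equiv b\md{k}$ in $(x,2x]$. By Lemma \ref{power} their number is
$(1+o(1))Y/\varphi(k)$ as $d$ tends to infinity, and $d|i(p)$ for a proportion $o(1)$ of them. (The
latter can only happen if $b\equiv1\md{d}$.) By Proposition \ref{large} with $\tau=1/15$, the
proportion for which $i(p)$ has a prime divisor $q\nmid k$ is at most $0.934+o(1)$. Hence some prime
remains. It satisfies $r_g(p)=t$ by (\ref{compare}), and so $\ord_g(p)=(p-1)/t\equiv a\md{d}$.\\

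\noindent 2) We may assume that $k$ is large in terms of $g$; below, $o(1)$ refers to $k$ tending to
infinity. Put $\lambda=\varphi(f)/f$, so that $\lambda\gg1/\log\log k$. Let
$w=\lceil100/\lambda\rceil$ and let $k'$ be the least common multiple of $k$, $8Dh$ and $w!$. Then
$k'=k^{1+o(1)}$.

Pick $p_0\in P_g$ with $p_0\equiv b\md{k}$ and $p_0\nmid k'$. Then $\chi_g(p_0)=-1$. Furthermore, no
odd prime $\ell|h$ divides $p_0-1$, since $g$ is an $\ell$th power. Define a reduced class
$b'\md{k'}$ as follows. For $\ell|6k$, let $b'\equiv p_0$ modulo the $\ell$-part of $k'$. For the
other primes $\ell|k'$, let $b'\md{\ell}$ be $4$ or a non-residue, according as $p_0$ is or is not a
residue modulo $\ell$. Then $b'\equiv b\md{k}$ and $\chi_g(b')=-1$.

Let $s$ be the product of the odd primes dividing $(b'-1,k')$. Then $s|3f$ and $s|p_0-1$, so that
$\varphi(s)/s\ge2\lambda/3$ and $(s,2h)=1$. By (\ref{compare}), a prime $p\equiv b'\md{k'}$ lies in
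$P_g$ provided that $(i(p),s)=1$ and that $i(p)$ has no prime divisor $q\nmid k'$.

Take $x=y=k^{21/\lambda}$. Then $y/k'=x^{1-\tau}$ with $\tau=(1+o(1))\lambda/21$. By (\ref{values})
and the monotonicity of $\kappa(\tau)/\tau$ we have $\kappa(\tau)\le(0.632+o(1))\lambda$. Moreover,
$\log\log x/\log x=o(\lambda)$ and $2^{\omega(s)}\le k'\le x^{1/20}$. By Lemma \ref{indep} with $t=1$
and Proposition \ref{large}, the number of primes $p\equiv b'\md{k'}$ in $P_g\cap(x,2x]$ is therefore
at least
$$\Big(\frac23-0.632-\frac1{100}+o(1)\Big)\frac{\lambda x}{\varphi(k')\log x},$$
which is positive. \qed

\end{document}
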